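\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\Otil}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\largematch}{\texttt{LargeMatching}}
\newcommand{\augment}{\texttt{Augment}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof of Truly Sublinear Update Time\\
for Dynamic $(1+\eps)$-Approximate Matching Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhattacharya, Kiss and Saranurak
[FOCS'23] that the size of a maximum matching in a fully dynamic graph with $m$
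edges can be $(1+\eps)$-approximated in $m^{0.5-\Omega_\eps(1)}$ update time. The
proof covers the whole statement: general graphs, worst-case update time, an
adaptive adversary, and query access to the matching. It also yields their
$n^{2-\Omega_\eps(1)}$-time algorithm for $(1,\eps n)$-approximate matching.

The main step is to find a large matching inside a vertex set whose membership
test is expensive. We do this with one prefix of the random greedy independent
set process, analyzed through two moments of a single random variable. The
approximation is then boosted by a forward search that never backtracks.
\end{abstract}

\section{Introduction}

In the dynamic matching problem, a graph $G$ with $n$ vertices and $m$ edges
changes by edge insertions and deletions, and we wish to keep track of a nearly
maximum matching, or of the maximum matching size $\mu(G)$. A matching or an
estimate is \emph{$(\alpha,\beta)$-approximate} if its value lies between
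$\mu(G)/\alpha-\beta$ and $\mu(G)$, and \emph{$\alpha$-approximate} if this holds
with $\beta=0$.

Gupta and Peng~\cite{GP13} obtained a $(1+\eps)$-approximation in $O(\sqrt m)$
update time. For ten years it was open whether the exponent could be lowered.
Bhattacharya, Kiss and Saranurak~\cite{BKS23} lowered it for the size version,
and the purpose of this paper is a simpler proof of their result.\footnote{The
notation $\Otil(\cdot)$ hides powers of $\log n$, and hidden constants may depend
on $\eps$. The dynamic algorithm of~\cite{BKS23} pays such factors too. They can
be absorbed into the exponent of $m$ once $m$ exceeds a suitable power of
$\log n$. In time bounds, $m$ is the current number of edges, or $1$ if there are
none.}

\begin{thm}\label{thm:dynamic}
For every constant $\eps\in(0,1)$ there are a constant $c>0$ and a randomized
fully dynamic algorithm that maintains a $(1+\eps)$-approximation of $\mu(G)$ in
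$\Otil(m^{0.5-c})$ worst-case update time.

The algorithm also represents a $(1+\eps)$-approximate matching $M$ of the
current graph. Given a vertex, it returns the edge of $M$ at that vertex, or
$\bot$ if there is none, in $\Otil(m^{0.5+\eps})$ time. The guarantees hold with
high probability against an adaptive adversary.
\end{thm}

Most of the difficulty lies in the following static theorem, also due
to~\cite{BKS23}.

\begin{thm}\label{thm:sublinear}
For every constant $\eps\in(0,1)$ there are a constant $\delta>0$ and a
randomized algorithm that, with access to the adjacency matrix of $G$, runs in
$\Otil(n^{2-\delta})$ time and with high probability outputs a
$(1,\eps n)$-approximation of $\mu(G)$. It then answers queries to one fixed
$(1,\eps n)$-approximate matching in $\Otil(n^{1+\eps})$ time each.
\end{thm}

\paragraph{Approximating $\mu(G)$.}
With adjacency matrix access, a $(2,\eps n)$-approximation takes $\Otil(n)$
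time~\cite{Beh21}, and a $(1.5,\eps n)$-approximation takes
$n^{2-\Omega_\eps(1)}$ time~\cite{BRR23,BKS23b}. Later lower bounds, for
adjacency lists~\cite{BRR24} and for the adjacency matrix~\cite{ABRR25}, show
that $\delta$ in Theorem~\ref{thm:sublinear} must tend to $0$ with $\eps$. We
know of no proof of either theorem other than the original one.

\paragraph{Matching Oracles.}
For maximum degree $\Delta$, a nearly maximum matching can be queried in time
about $\Delta^{O(1/\eps^2)}$~\cite{YYI12,LRY17}, and $\Delta^{O(1/\eps)}$ in
bipartite graphs~\cite{CR26}. These bounds give nothing on dense graphs. From
this line of work we need only the classical bound of Yoshida, Yamamoto and
Ito~\cite{YYI12} on the random greedy algorithm.

\paragraph{Summary.}
We keep the plan of~\cite{BKS23}: build a matching oracle for an implicitly given
induced subgraph, boost it a constant number of times, and rebuild periodically
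on contracted graphs. The first two steps, which make up most of that paper, get
different algorithms and proofs.
\begin{itemize}
\item \emph{Induced subgraphs.} Adapting~\cite{BRR23}, the original algorithm
repeatedly samples $n^{\Omega(1)}$ greedy matchings, tests two stopping
conditions, and prunes the vertex set. It needs separate arguments that pruning
makes progress and preserves a large matching, and it turns a matching of size
$\theta n$ into one of size $\Omega(\theta^5n)$. Here one sampling step suffices,
with no tests or concentration bounds, and it loses only a constant factor.
\item \emph{Boosting.} The original algorithm simulates a depth-first search,
with a stack of nested matchings, dead vertices, and doubly exponentially
decreasing thresholds. Here each layer is visited once, with the same fixed
number of calls.
\end{itemize}
The dynamic step is a standard reduction. We prove it in full, in a form that
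needs no auxiliary dynamic matching algorithm. Apart from elementary probability
and search trees, we use two outside results, both stated in
Section~\ref{sec:prelim}. Neither concerns sublinear time on dense graphs.

\paragraph{Organization.}
Section~\ref{sec:overview} explains the ideas and their sources, and
Section~\ref{sec:prelim} fixes conventions. Sections~\ref{sec:induced}
and~\ref{sec:boost} give the two ingredients. Theorem~\ref{thm:sublinear} is
proved in Section~\ref{sec:sublinear} and Theorem~\ref{thm:dynamic} in
Section~\ref{sec:dynamic}.

\section{Technical Overview}\label{sec:overview}

\subsubsection*{Ingredient I: A Sparse Subgraph from Random Pivots.}

We want a large matching in $G[A]$, but can afford to test only a small fraction
of the vertices for membership in $A$. Even if $G[A]$ is sparse, we cannot
explore it directly, since a vertex of $A$ may have $\Omega(n)$ neighbors outside
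$A$ and each would need a test.

We draw about $n/k$ random pivots. A pivot that lies in $A$ and is still alive
kills all its neighbors, \emph{including those outside $A$}. Every edge then
draws a random time, and is kept if both its ends were alive at that time. A
vertex with many live neighbors in $A$ dies quickly, so few of its edges to $A$
are kept. Conversely, a vertex is likely to die only if many such edges are kept.
The first fact makes the kept graph sparse around $A$. The second makes up for
the matching edges lost at dead vertices.

That a random greedy prefix leaves a sparse graph is well known~\cite{ACGMW15}.
Its link to matchings is due to Veldt~\cite{Vel24}, whose duality argument is
essentially the first identity in Lemma~\ref{lem:moments}. Closest to our
construction is the work of Assadi, Behnezhad, Konrad, Naidu and
Sundaresan~\cite{ABKNS25}, who obtain a constant-approximate matching in dynamic
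streams by sampling edges according to one run of this process. What we add is
the random-time sampling rule with its two-moment analysis, and the observation
that the same identity controls the edges leaving an unknown set $A$.

\subsubsection*{Ingredient II: Boosting without Backtracking.}

Like~\cite{BKS23}, we use McGregor's random layering~\cite{McG05} to look for
short augmenting paths. Between two layers we compute a constant number of
matchings, which may reuse vertices of the earlier layer but not of the later
one. Together they reach almost everything that the augmenting paths reach.
Choosing one of these matchings at random for each pair of layers then leaves
many disjoint paths. Bounded reuse of vertices goes back at least to the
semi-matchings used in~\cite{KMM12} for paths of length three. More elaborate
boosting frameworks make far fewer calls~\cite{MS25}, but any constant number is
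enough here.

\subsubsection*{The Two Results.}

Each call to Ingredient~I turns query time $n^{1+x}$ into $n^{1+21x}$, and costs
$n^{2-x}$ to set up. Starting from a small enough $x$ gives
Theorem~\ref{thm:sublinear}. For Theorem~\ref{thm:dynamic}, when $\mu(G)$ is about
$K$ we recompute every $\eps K$ updates~\cite{GP13}. We use either a linear-time
algorithm or Theorem~\ref{thm:sublinear} on a random contraction to $O(K)$
vertices~\cite{AKL19,Kis22}, whichever is faster.

\section{Notations and Preliminaries}\label{sec:prelim}

We write $\Gamma(v)$ for the set of neighbors of $v$ in $G=(V,E)$, and
$[s]=\{1,\dots,s\}$. A vertex is \emph{free} for a matching $M$ if no edge of $M$
contains it. An \emph{augmenting path} joins two distinct free vertices and
alternates between edges outside and inside $M$. A dynamic graph starts empty and
receives polynomially many updates. ``With high probability'' means with
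probability $1-n^{-C}$ for any prescribed constant $C$.

\paragraph{Oracles.}
An \emph{oracle} for a matching returns the mate of a given vertex, or $\bot$ if
the vertex is free. We assume that a uniform integer from a polynomial range can
be drawn in constant time. Random values attached to vertex pairs are drawn when
first needed and stored in a search tree. A random ordering of the pairs is
revealed likewise, by giving each new pair a uniformly random unused position.
This costs $O(\log n)$ per access, and is equivalent to making all the choices
when the oracle is created. Hence each oracle represents one fixed random
matching, whatever queries it receives. All our time bounds hold for every
outcome of the random choices.

\paragraph{Two Known Results.}
The greedy independent set for an ordering of the vertices contains $x$ if and
only if it contains no earlier neighbor of $x$. To \emph{evaluate} $x$,
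recursively evaluate its earlier neighbors in order, and stop as soon as one of
them is found to be in the set. Answers are cached during one top-level
evaluation and forgotten afterwards. Let $R(x)$ be the total number of calls in
the evaluation of $x$.

\begin{prop}[{\cite[Theorem 2.1]{YYI12}}]\label{prop:yyi}
For any graph $Q$ and a uniformly random ordering of its vertices,
$\E\sum_{x\in V(Q)}R(x)\le |V(Q)|+|E(Q)|$.
\end{prop}

\begin{prop}[\cite{DP14}]\label{prop:static}
For constant $\eps>0$, a matching of size at least $(1-\eps)\mu(G)$ can be
computed deterministically in time linear in the size of $G$.
\end{prop}

\section{Matching Oracles for Implicit Vertex Sets}\label{sec:induced}

This section proves the main building block.

\begin{thm}\label{thm:induced}
Suppose we have access to the adjacency matrix of $G$, and membership in
$A\subseteq V$ can be tested in time $t\ge n$. For any real $k\in[1,n]$, a
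procedure $\largematch(G,A,k)$ builds, in $\Otil(nt/k)$ time, an oracle with
query time $\Otil(k^{10}t)$ for a random matching $N$ in $G[A]$ with
\[
\E|N|\ \ge\ \frac{\mu(G[A])}{34}-\frac nk .
\]
\end{thm}

\subsection{Low Degree Graphs}

We start with the usual truncation of the greedy oracle (compare~\cite{LRY17}).

\begin{lem}\label{lem:lowdeg}
Let $F$ be a graph with at most $n$ vertices and all degrees at most $\Delta$,
where $\Delta\ge1$. Suppose each adjacency list of $F$ can be computed in time
$t_F\ge\Delta$. Then there is an oracle, with no preprocessing and query time
$\Otil(\Delta^4t_F)$, for a random matching in $F$ of expected size at least
$\mu(F)/2-n/(2\Delta)$.
\end{lem}

\begin{proof}
Order the edges of $F$ at random. The greedy independent set of the line graph is
a maximal matching of $F$, so it has at least $\mu(F)/2$ edges. Keep those of its
edges $e$ that have $R(e)\le\Delta^3$. The line graph has
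$\sum_v\deg_F(v)^2/2\le n\Delta^2/2$ vertices and edges in total. By
Proposition~\ref{prop:yyi} and Markov's inequality, at most $n/(2\Delta)$ edges
are discarded in expectation. To answer a query, evaluate each of the at most
$\Delta$ edges at the given vertex, abandoning an evaluation once it exceeds
$\Delta^3$ calls. Each call reads two adjacency lists.
\end{proof}

\subsection{Preprocessing}

Algorithm~\ref{alg:pivot} defines a subgraph $H$ of $G$. We call the vertices of
$V_i$ \emph{alive} at step $i$, and say that $v$ \emph{dies} if $v\notin V_{s+1}$.

\begin{algorithm}[ht]
\caption{The subgraph $H$.}\label{alg:pivot}
\begin{enumerate}
\item Let $s=\lceil n/k\rceil$ and $V_1=V$.
\item For $i=1,\dots,s$, draw a pivot $p_i\in V$ uniformly and independently. If
$p_i\in A\cap V_i$, set $V_{i+1}=V_i\setminus\Gamma(p_i)$. Otherwise set
$V_{i+1}=V_i$.
\item Each vertex pair $uv$ draws an independent uniform time $\sigma(uv)\in[s]$.
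An edge $uv$ of $G$ belongs to $H$ if $u,v\in V_{\sigma(uv)}$.
\end{enumerate}
\end{algorithm}

Only the first two steps are run in advance. Each pivot costs one membership test
and at most one row of the matrix, for a total of $\Otil(nt/k)$ time. We record
when each vertex dies. After that, deciding whether a pair is an edge of $H$
takes $\Otil(1)$ time and no membership test.

For every edge $uv$ of $G$ and every vertex $v\in V$, in $A$ or not, define
\[
w_{uv}=\frac1n\,\bigl|\{i\in[s]:u,v\in V_i\}\bigr|,
\qquad
W_v=\sum_{u\in\Gamma(v)\cap A}w_{uv}.
\]
Given the pivots, the edges enter $H$ independently, $uv$ with probability
$(n/s)\,w_{uv}$.

\begin{lem}\label{lem:moments}
For every $v\in V$, we have $\E[W_v]=\Pr[v\text{ dies}]$ and
$\E[W_v^2]\le2\Pr[v\text{ dies}]$.
\end{lem}

\begin{proof}
Let $h_i=\mathbf 1\{v\in V_i\}\cdot|\Gamma(v)\cap A\cap V_i|/n$, so that
$W_v=\sum_{i=1}^s h_i$. Since $h_i$ is the probability that $v$ dies at step $i$
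given $p_1,\dots,p_{i-1}$, the first claim follows. Since $v$ dies at most once,
we also have $\E[\sum_{j\ge i}h_j\mid p_1,\dots,p_{i-1}]\le1$. As $h_i$ is
determined by $p_1,\dots,p_{i-1}$,
\[
\E[W_v^2]\ \le\ 2\sum_i\E\Bigl[h_i\sum_{j\ge i}h_j\Bigr]
\ \le\ 2\sum_i\E[h_i]\ =\ 2\Pr[v\text{ dies}].\qedhere
\]
\end{proof}

The next lemma says that $H$ is sparse around $A$, counting the edges that leave
$A$, and still has a large matching inside $A$.

\begin{lem}\label{lem:H}
We have $\E\sum_{u\in A}\deg_H(u)\le nk$ and $\E[\mu(H[A])]\ge\mu(G[A])/17$.
\end{lem}

\begin{proof}
Counting edges from their other end and using Lemma~\ref{lem:moments},
\[
\E\sum_{u\in A}\deg_H(u)=\frac ns\sum_{v\in V}\E[W_v]\le nk .
\]

For the second claim, let $D$ be the expected number of vertices of $A$ that die.
An edge whose ends both survive always belongs to $H$, so
\begin{equation}\label{eq:survivors}
\E[\mu(H[A])]\ge\mu(G[A])-D .
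\end{equation}
Now retain each edge of $H[A]$ independently with probability $s/(4n)$. Given the
pivots, the edges $e$ of $G[A]$ are then retained independently with
probabilities $w_e/4$. So the conditional expectation of the number of retained
edges is $\frac18\sum_{v\in A}W_v$, and that of the number of retained pairs of
edges with a common end is at most $\frac1{32}\sum_{v\in A}W_v^2$. Deleting one
edge from each such pair leaves a matching. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:dead}
\E[\mu(H[A])]\ge\frac D8-\frac{2D}{32}=\frac D{16}.
\end{equation}
Adding $16$ times~\eqref{eq:dead} to~\eqref{eq:survivors} proves the claim.
\end{proof}

\subsection{Answering Queries}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Let $\Delta=k^2$, let $A^*=\{u\in A:\deg_H(u)\le\Delta\}$, and let $F=H[A^*]$. By
Lemma~\ref{lem:H}, $\E|A\setminus A^*|\le n/k$, and hence
$\E[\mu(F)]\ge\mu(G[A])/17-n/k$.

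Membership in $A^*$ is decided in $\Otil(t)$ time, by one test for $A$ and one
scan of a row of $H$. For $u\in A^*$, the scan returns at most $\Delta$
neighbors, and testing each of them gives the adjacency list of $u$ in $F$. Thus
Lemma~\ref{lem:lowdeg} applies with $t_F=\Otil(\Delta t)$; vertices outside $A^*$
are reported as free. The query time is $\Otil(\Delta^5t)=\Otil(k^{10}t)$, and
the expected size of the matching is at least
$\mu(G[A])/34-n/(2k)-n/(2k^2)\ge\mu(G[A])/34-n/k$.
\end{proof}

\section{Boosting a Matching Oracle}\label{sec:boost}

Fix a constant integer $\ell\ge2$, and set
\[
\gamma=(2\ell)^{-2\ell},\qquad B=136\,\ell^2/\gamma,\qquad \rho=\gamma B^{-\ell}.
\]

\begin{thm}\label{thm:boost}
Given an oracle for a matching $M$, the procedure $\augment(M)$ makes $\ell B$
calls to $\largematch$, does $O(n)$ other work, and returns an oracle for a
matching $M'$. If every call uses a parameter $k\ge B$, then
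\[
\E|M'|-|M|\ \ge\ \rho\,\bigl(\mu(G)-|M|-n/\ell\bigr).
\]
A membership test for the set passed to a call takes $O(1)$ queries to the
oracles for $M$ and for the earlier calls. A query to $M'$ takes $O(1)$ queries
to the oracles for $M$ and for all the calls.
\end{thm}

\subsection{Algorithm Description}

The procedure is Algorithm~\ref{alg:augment}, in which ``free'' and
``augmenting'' refer to $M$. The edge set $N$ in Step~3 is a matching, because
its parts lie in disjoint pairs of layers.

\begin{algorithm}[ht]
\caption{$\augment(M)$.}\label{alg:augment}
\begin{enumerate}
\item Put each vertex into one of the layers $L_1,\dots,L_{2\ell}$, uniformly and
independently. Let $G_i$ be the graph on $V$ formed by the edges of $G$ between
$L_{2i-1}$ and $L_{2i}$.
\item For $i=1,\dots,\ell$:
\begin{enumerate}
\item If $i=1$, let $X_1$ be the set of free vertices in $L_1$. Otherwise let
$X_i$ be the set of vertices in $L_{2i-1}$ whose $M$-mate is in $Y_{i-1}$.
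\item Start with $Y_i=\emptyset$. For $j=1,\dots,B$, let $N_{i,j}$ be the matching
given by $\largematch$ on the graph $G_i$ and the set
$X_i\cup(L_{2i}\setminus Y_i)$, and add its endpoints in $L_{2i}$ to $Y_i$.
\end{enumerate}
\item Draw $j_1,\dots,j_\ell\in[B]$ uniformly and independently, and let
$N=\bigcup_iN_{i,j_i}$.
\item Obtain $M'$ by augmenting $M$ along every connected component of $M\cup N$
that is an augmenting path with at most $2\ell$ vertices.
\end{enumerate}
\end{algorithm}

\paragraph{Implementation.}
We store the layers, the indices $j_i$ and the oracles, but not the sets $X_i$
and $Y_i$. The layers give constant-time access to the adjacency matrix of each
$G_i$. To test $v\in Y_i$, check the layer of $v$ and query the matchings
$N_{i,j}$ built so far. To test $v\in X_i$, check the layer of $v$, query $M$,
and make at most one test for $Y_{i-1}$. To find the $M'$-mate of $v$, explore
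its component in $M\cup N$, which is a path or a cycle, stopping if more than
$2\ell$ vertices are seen. This proves the claims about queries in
Theorem~\ref{thm:boost}.

\subsection{Analysis}

From now on $Y_i$ denotes the final value of that set. Let $Z$ be the set of free
vertices in $Y_1\cup\dots\cup Y_\ell$, and let $d=\mu(G)-|M|$. The following two
claims complete the proof of Theorem~\ref{thm:boost}.

\begin{claim}
$\E|M'|-|M|\ge B^{-\ell}\,\E|Z|$.
\end{claim}

\begin{proof}
Condition on Steps~1 and~2. Every $y_i\in Y_i$ is matched by one of the $N_{i,j}$
to some $x_i\in X_i$. If $i>1$, then $x_i$ has an $M$-mate $y_{i-1}\in Y_{i-1}$,
and if $i=1$, then $x_i$ is free. Tracing back from $z\in Z\cap Y_r$ therefore
gives a sequence $x_1,y_1,\dots,x_r,y_r=z$. Its vertices lie in distinct layers,
so it is an augmenting path. With probability at least $B^{-\ell}$, all its edges
$x_iy_i$ belong to $N$. It is then a whole component of $M\cup N$, and Step~4
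uses it. Different vertices $z$ give different paths, since $z$ is the vertex of
its path in the highest layer.
\end{proof}

\begin{claim}
$\E|Z|\ge\gamma\,(d-n/\ell)$.
\end{claim}

\begin{proof}
Let $\mu_i$ be the maximum matching size of $G_i[X_i\cup(L_{2i}\setminus Y_i)]$.
This graph is contained in the input of each of the $B$ calls for $i$, so
Theorem~\ref{thm:induced} gives $\E|N_{i,j}|\ge\E[\mu_i]/34-n/B$ for every $j$.
On the other hand, $\sum_j|N_{i,j}|=|Y_i|\le n$. Hence $\E[\mu_i]\le68n/B$.

The symmetric difference of $M$ and a maximum matching contains at least $d$
vertex-disjoint augmenting paths. At most $n/(2\ell)$ of them have more than
$2\ell$ vertices. Fix a direction on each of the others, and call such a path
$v_1,\dots,v_{2r}$ \emph{aligned} if $v_a\in L_a$ for all $a$. Each is aligned
with probability at least $\gamma$.

On an aligned path we have $v_1\in X_1$, and for $i<r$, $v_{2i}\in Y_i$ implies
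$v_{2i+1}\in X_{i+1}$. So either $v_{2r}\in Z$, or there is an $i$ with
$v_{2i-1}\in X_i$ and $v_{2i}\in L_{2i}\setminus Y_i$. For a given $i$, the latter
happens on at most $\mu_i$ paths, because the paths are disjoint. Therefore
\[
\E|Z|\ \ge\ \gamma\Bigl(d-\frac n{2\ell}\Bigr)-\frac{68\,\ell n}B
\ =\ \gamma\Bigl(d-\frac n\ell\Bigr).\qedhere
\]
\end{proof}

\section{An Oracle for a $(1,\eps n)$-Approximate Matching}\label{sec:sublinear}

We prove Theorem~\ref{thm:sublinear} with an explicit failure probability, since
we will apply it to graphs much smaller than the dynamic input.

\begin{thm}\label{thm:sublinear-full}
For every constant $\eps\in(0,1/2]$ there is a constant $\delta\in(0,\eps]$ with
the following property. Given $\beta\in(0,1/2)$ and access to the adjacency
matrix of $G$, in $\Otil(n^{2-\delta}\log^2(1/\beta))$ time we can compute a
number $\nu$ and an oracle with query time $\Otil(n^{1+\eps})$ for a matching
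$M$, such that $\mu(G)-\eps n\le\nu\le|M|$ with probability at least $1-\beta$.
\end{thm}

\begin{proof}
Let $\ell=\lceil8/\eps\rceil$ and $T=\lceil\rho^{-1}\ln\ell\rceil$. Starting from
the empty matching, apply $\augment$ $T$ times. This makes $J=T\ell B$ calls to
$\largematch$, which we number $0,\dots,J-1$. Set
\[
\delta=\eps/21^J,\qquad \delta_j=21^j\delta,
\]
and use $k=n^{2\delta_j}\le n$ in call $j$. We may assume $n^{2\delta}\ge B$,
because otherwise $n$ is bounded by a constant and we solve the problem exactly.

\paragraph{Running time.}
We show by induction that every oracle available before call $j$ has query time
$\Otil(n^{1+\delta_j})$. This is trivial for $j=0$. If it holds for $j$, then by
Theorem~\ref{thm:boost} call $j$ has a membership test with
$t=\Otil(n^{1+\delta_j})$. By Theorem~\ref{thm:induced}, the call takes
$\Otil(nt/k)=\Otil(n^{2-\delta_j})$ time, and its oracle has query time
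$\Otil(k^{10}t)=\Otil(n^{1+\delta_{j+1}})$. If this call ends an application of
$\augment$, the oracle for $M'$ obeys the same bound. Since $J$ is constant, the
total time is $\Otil(n^{2-\delta})$, and the final query time is
$\Otil(n^{1+\delta_J})=\Otil(n^{1+\eps})$.

\paragraph{Approximation.}
Let $d_i$ be the value of $\mu(G)-|M|$ after $i$ applications.
Theorem~\ref{thm:boost} gives
$\E[d_{i+1}]-n/\ell\le(1-\rho)(\E[d_i]-n/\ell)$. Hence
\[
\E[d_T]\le n/\ell+e^{-\rho T}n\le2n/\ell\le\eps n/4 .
\]
As $d_T\ge0$, we have $d_T\le\eps n/2$ with probability at least $1/2$.

Run $O(\log(1/\beta))$ independent copies, so that with probability $1-\beta/2$
one of them achieves this bound. Estimate the size of each matching by querying
$O(\log(1/\beta))$ random vertices, which fits in the time bound because
$1+\eps\le2-\delta$. By Hoeffding's inequality, with probability $1-\beta/2$ all
the estimates are within $\eps n/4$ of the true sizes. Return the copy with the
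largest estimate, and let $\nu$ be that estimate minus $\eps n/4$.
\end{proof}

\section{The Dynamic Algorithm}\label{sec:dynamic}

We now prove Theorem~\ref{thm:dynamic}. Assume $\eps\le1/48$. We obtain an
estimate of at least $(1-24\eps)\mu(G)$, and the theorem follows by rescaling
$\eps$. A \emph{scale} is a power of two $K\in[1,2n]$. The algorithm handles the
$O(\log n)$ scales in parallel.

\paragraph{Contractions.}
For a scale $K$, let $q=\lceil24K/\eps\rceil$. For a map $\phi:V\to[q]$, let
$G_\phi$ be the simple graph on $[q]$ in which $a\ne b$ are adjacent if $G$ has an
edge between $\phi^{-1}(a)$ and $\phi^{-1}(b)$. The lexicographically first such
edge is the \emph{representative} of $ab$. The representatives of a matching in
$G_\phi$ form a matching in $G$. The next lemma is a version of the vertex
reduction of~\cite{AKL19}, with the union bound of Kiss~\cite{Kis22}.

\begin{lem}\label{lem:contract}
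Let $\Phi_K$ consist of $O(\eps^{-1}\log n)$ independent uniformly random maps
$V\to[q]$. With high probability, for every graph $G$ on $V$ with $\mu(G)\le K$,
some $\phi\in\Phi_K$ has $\mu(G_\phi)\ge\mu(G)-\eps K$.
\end{lem}

\begin{proof}
Fix a matching with at most $K$ edges, and reveal $\phi$ on its endpoints, edge
by edge. Call an edge \emph{bad} if one of its ends receives a value that has
already appeared. Whatever happened before, an edge is bad with probability at
most $4K/q\le\eps/6$. The edges that are not bad map to a matching of the same
size. With $b=\lceil\eps K\rceil$, the probability of at least $b$ bad edges is
at most $\binom Kb(\eps/6)^b\le(e/6)^b\le2^{-\eps K}$. With
$\lceil(C+2)\eps^{-1}\log_2n\rceil$ maps, this happens for all of them with
probability at most $n^{-(C+2)K}$. Take a union bound over the at most $n^{2K}$
matchings on $V$ with at most $K$ edges.
\end{proof}

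We draw all the families $\Phi_K$ at the start, in $\Otil(n)$ time. For each map
$\phi$, we keep the edges $uv$ of $G$ in a balanced search tree, ordered by the
pair $\{\phi(u),\phi(v)\}$ and then lexicographically. The trees are updated by
path copying, which leaves old versions readable (see~\cite{DSST89}). This costs
$\Otil(1)$ worst-case time per update. A \emph{snapshot} of the graph is just the
list of current roots. In any snapshot, an entry of the adjacency matrix of
$G_\phi$ and its representative can be found in $O(\log n)$ time.

\subsection*{Proof of Theorem~\ref{thm:dynamic}}

Let $\delta$ be the constant of Theorem~\ref{thm:sublinear-full} for accuracy
$\eps'=\eps^2/25$. Note that $\eps'q\le\eps K$ and $\delta\le\eps$.

\paragraph{Rebuilding.}
A \emph{rebuild} at scale $K$ takes a snapshot $G^0$ with $m_0$ edges, and
produces a number $\nu_K$ and an oracle for a matching $M_K$ of $G^0$.
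\begin{itemize}
\item If $m_0\le K^{2-\delta}$, compute $M_K$ explicitly by
Proposition~\ref{prop:static}, ignoring isolated vertices, and let $\nu_K=|M_K|$.
\item Otherwise, apply Theorem~\ref{thm:sublinear-full} with accuracy $\eps'$ and
$\beta=1/\mathrm{poly}(n)$ to $G^0_\phi$ for each $\phi\in\Phi_K$. Keep the run
with the largest number, call that number $\nu_K$, and let $M_K$ consist of the
representatives of its matching. To answer a query at $v$, find the matched edge
at $\phi(v)$, if any, and check whether its representative contains $v$.
\end{itemize}
A rebuild takes $\Otil(1+\min\{m_0,K^{2-\delta}\})$ time. Using
Lemma~\ref{lem:contract} in the second case, with high probability
\begin{equation}\label{eq:rebuild}
\nu_K\le|M_K|,\qquad\text{and}\qquad
\nu_K\ge\mu(G^0)-2\eps K\quad\text{if }\mu(G^0)\le K .
\end{equation}
This holds against an adaptive adversary. The event in Lemma~\ref{lem:contract}
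covers all graphs at once. Given that event, \eqref{eq:rebuild} can fail only
through the random choices of the rebuild itself, which are independent of $G^0$
and of the maps. A union bound covers all rebuilds.

\paragraph{Phases.}
At scale $K$, divide the updates into phases of length $P=\lceil\eps K\rceil$.
Take a snapshot just after the first update of each phase, and spread its rebuild
evenly over the $P$ updates of that phase. When the rebuild finishes, its result
replaces the previous one. Initially $M_K=\emptyset$ and $\nu_K=0$, with the empty
graph as snapshot. Every snapshot in use is at most $2(P-1)<2\eps K$ updates old.

After each update, choose the scale $K$ that maximizes $\nu_K-2\eps K$. Output
$\tilde\mu=\max\{0,\nu_K-2\eps K\}$, and let $M$ consist of the edges of $M_K$ that
are in the current graph. A query to $M$ is a query to $M_K$ followed by one edge
lookup.

\paragraph{Approximation.}
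Fewer than $2\eps K$ edges of $M_K$ are missing from the current graph, so
$\tilde\mu\le|M|\le\mu(G)$ by~\eqref{eq:rebuild}. If $\mu(G)\ge1$, consider the
scale $K$ with $2\mu(G)\le K<4\mu(G)$. Its snapshot satisfies
$|\mu(G^0)-\mu(G)|\le2\eps K$, and in particular $\mu(G^0)\le K$.
By~\eqref{eq:rebuild},
\[
\tilde\mu\ \ge\ \nu_K-2\eps K\ \ge\ \mu(G)-6\eps K\ \ge\ (1-24\eps)\mu(G).
\]

\paragraph{Update and query time.}
Consider a snapshot in use at scale $K$. If $m_0\le K$, its rebuild is explicit
and costs $\Otil(1)$ per update. Otherwise the snapshot is less than
$2\eps K\le m_0/2$ updates old, so $m_0\le2m$. Up to an $\Otil(1)$ factor, the
work per update is then at most
\[
\min\{m_0/K,\ K^{1-\delta}\}\ \le\ m_0^{(1-\delta)/(2-\delta)}
\ =\ O(m^{0.5-\delta/4}).
\]
Summing over the scales gives the worst-case update time, with $c=\delta/4$.

A query to an explicit $M_K$ takes $\Otil(1)$ time. If $M_K$ is not explicit, then
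$K^{2-\delta}<m_0\le2m$, and a query takes time
\[
\Otil(q^{1+\eps'})=\Otil\bigl(m^{(1+\eps)/(2-\delta)}\bigr)=\Otil(m^{0.5+\eps}),
\]
where the last step uses $\delta\le\eps\le1/2$. \qed

\end{document}
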